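\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mmD}{\mathcal{D}}
\newcommand{\mmC}{\mathcal{C}}
\newcommand{\mmO}{\mathcal{O}}
\newcommand{\mmX}{\mathcal{X}}
\newcommand{\mmZ}{\mathcal{Z}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{obs}[equation]{Remark}

\title{Goncharov's regulator on summable higher Chow cycles}
\author{Claude}
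\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the real regulator on $CH^d(X,1)$, for any smooth
projective variety $X$ of dimension $d$ over $\C$ or over a number
field, becomes surjective when finite sums are replaced by absolutely
convergent series of bounded degree. Over a number field, the
boundaries at finitely many primes of good reduction can be prescribed
as well, and the series can be made to converge against the $s$-th power
of the height for every $s<1/2$. The same assertion for $s=1/2$ is shown
to be equivalent to the conjectured surjectivity for finite sums, which
remains open.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a smooth projective variety of dimension $d$, defined over
$\C$ or over a number field. Its arithmetic Chow group of zero-cycles
\cite{GS} is tied to the higher Chow groups by an exact sequence
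$$
CH^d(X,1)\xrightarrow{\ \rho\ } H^{2d-1}_{\mmD}(X,\R(d))
\xrightarrow{\ a\ }\widehat{CH}^d(X).
$$
Goncharov \cite{Go} wrote the regulator $\rho$, in all degrees, as an
explicit current attached to each algebraic chain. Burgos Gil, Feliu
and Takeda \cite{BFT} identified his map with the one of Beilinson. The
main question about this map is the size of its image. Beilinson
\cite{Be} predicted that, over a number field, the image spans the real
vector space $H^{2d-1}_{\mmD}(X,\R(d))$. The corresponding statement
over $\C$ is a case of the Hodge-$\mmD$-conjecture, see \cite{Ja}.

Already for surfaces, the known cycles come from special geometry.
Examples are products of modular curves \cite{Be}, general K3 and
abelian surfaces \cite{CL}, and cyclic coverings of $\P^1\times\P^1$
\cite{NS}. No construction can work for all surfaces over $\C$, because
the Hodge-$\mmD$-conjecture fails for very general surfaces of high
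degree in $\P^3$ \cite{MS}. The picture is similar at a prime $p$ of
good reduction, where the regulator is replaced by the boundary map to
the one-cycles of the fibre $X_p$. Its rational surjectivity was proved
for certain products of elliptic curves in \cite{Mi,Fl,Sp}, and it fails
for generic surfaces over $p$-adic fields \cite{AS}.

Goncharov's formula is defined on chains, so it can also be applied to
infinite series. We consider series $\sum_j c_j(C_j,f_j)$ with real
coefficients, where $C_j$ runs over a finite set of curves on $X$ and
$f_j$ is a rational function of bounded degree on $C_j$. We ask that the
series of regulator currents converge absolutely, that
$$
\sum_j |c_j|\,\big(1+h(\Div f_j)\big)^s<\infty ,
$$
and that the divisors add up to zero. Here $h$ is the logarithmic
height, taken to be zero over $\C$. We call these series
\emph{$s$-summable cycles}. Our result is the following (Theorems
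\ref{thm:main} and \ref{thm:end}).

\begin{mainthm}
Let $S$ be a finite set of primes of good reduction of $X$, empty if the
ground field is $\C$, and let $N_1(X_p)_\R$ be the space of one-cycles
of $X_p$ modulo numerical equivalence.
\begin{enumerate}
\item For $0\le s<1/2$, the regulator and the boundary maps send the
$s$-summable cycles onto
$$
H^{2d-1}_{\mmD}(X,\R(d))\oplus\bigoplus_{p\in S}N_1(X_p)_\R .
$$
\item Over a number field and for $s\ge 1/2$, the image of the
$s$-summable cycles is the real span of the image of $CH^d(X,1)$.
\end{enumerate}
\end{mainthm}

The first part holds for every $X$, including the counterexamples to the
Hodge-$\mmD$-conjecture. By the second part, Beilinson's prediction is
exactly its endpoint case. We also obtain a statement about finite
cycles (Corollary \ref{cor:gap}): the prediction holds if and only if
rational equivalences between zero-cycles of bounded degree and of
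height $h$ can be chosen with regulator $o(\sqrt h)$.

The theorem falls short of Beilinson's conjecture. We do not prove the
endpoint case, and so we construct no new element of $CH^d(X,1)$ itself.
We say nothing about injectivity, integrality outside $S$, or values of
$L$-functions.

The proof uses several known ideas. The potentials of \S\ref{sec:pot}
are those of N\'eron's theory of local heights \cite{Ne}, and the series
of Lemma \ref{lem:series} is modelled on Tate's construction of the
canonical height. Collections of curves with divisors of degree zero, as
in Proposition \ref{prop:key}, are in another language the cycles
twisted by flat line bundles that Lewis \cite{Le} introduced to enlarge
the image of the real regulator. Completing a chain complex in this way
is familiar from $\ell^1$-homology \cite{MM}.

\medskip

Section 1 fixes the notation, and Section 2 recalls the regulator and
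the boundary maps. Summable cycles are defined in Section 3. In Section
4 we work on a single curve: we express the regulator through a
potential, and we expand divisors of degree zero as series of principal
divisors. In Section 5 we show that the difference of potential between
two points depends on the curve that joins them. The theorem is proved
in Section 6, and Section 7 gives the consequence for zero-cycles and
arithmetic Chow groups.

\section{Notation}

\subsection{Varieties and models}
Throughout, $k$ is $\C$ or a number field, and $X$ is a connected smooth
projective $k$-scheme of dimension $d\ge1$.

Suppose that $k$ is a number field. Then $X(\C)$ is the disjoint union of
the complex manifolds given by all the embeddings of $k$, and $F_\infty$
is complex conjugation on it. We fix a finite set $S$ of non-zero primes
of $k$, and we let $A$ be the ring of elements of $k$ integral at $S$.
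We assume that $X$ is the generic fibre of a smooth closed $A$-subscheme
$\mmX\subset\P^N_A$, with closed fibres $X_p$. For a closed point
$x\in X$, we write $h(x)\ge0$ for its absolute logarithmic height in
$\P^N$.

If $k=\C$, we fix an embedding $X\subset\P^N$ and put $S=\emptyset$ and
$h=0$. In this case all conditions involving $F_\infty$ are omitted.

We denote by $\kappa$ the Fubini--Study form on $X(\C)$. We put
$dd^c=\frac{i}{\pi}\partial\bar\partial$, so that
$dd^c\log|f|=\delta_{\Div f}$ on a compact Riemann surface.

\subsection{Curves}
A \emph{curve on $X$} is a connected smooth projective curve $C$ over
$k$ with a non-constant morphism $\iota:C\to X$. Its field of constants
is denoted by $k_C$. For each such curve we fix a regular projective
model $\mmC$ over $A$ to which $\iota$ extends. The connected components
of $C(\C)$ and of the closed fibres $\mmC_p$ correspond to the
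embeddings of $k_C$ and to its primes above $S$.

Intersection numbers on $\mmC_p$ are computed over the residue field of
$p$. We use Zariski's lemma \cite[\S9.1]{Liu}: on the real divisors
supported on a connected component of $\mmC_p$, the intersection form is
negative semi-definite, and its kernel consists of the multiples of that
component of the fibre.

For a zero-cycle $Z=\sum n_x x$ on $X$ or on $C$, its \emph{length} and
its \emph{height} are
$$
|Z|=\sum_x|n_x|\,[k(x):k],\qquad h(Z)=\max_{n_x\neq0}h(x),
$$
with $h(0)=0$. The height of a point of $C$ is that of its image in $X$.
The standard properties of heights used below are in \cite[Part B]{HS}.

\section{Goncharov's regulator and the boundary maps}

\subsection{The target}
Let $\Omega_\infty$ be the space of real $\kappa$-harmonic $(1,1)$-forms
$\omega$ on $X(\C)$ with $F_\infty^*\omega=-\omega$. For $p\in S$, let
$\Omega_p$ be the space of real divisors on $X_p$ modulo numerical
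equivalence. Put
$$
\Omega=\Omega_\infty\oplus\bigoplus_{p\in S}\Omega_p .
$$
This space is finite-dimensional. Poincar\'e duality and the
intersection pairing give
$$
\Omega^\vee\cong H^{2d-1}_{\mmD}(X,\R(d))\oplus
\bigoplus_{p\in S}N_1(X_p)_\R .
$$

\subsection{Chains}
An \emph{elementary chain} is a pair $(C,f)$, where $C$ is a curve on
$X$ and $f\in k(C)^\times$. The divisor of $f$ on $\mmC$ is the sum of
the closure of $\Div f$ and of divisors $\Div_pf$ supported on the
fibres $\mmC_p$. We define $\rho(C,f)\in\Omega^\vee$ by
\begin{equation}\label{eq:reg}
\rho(C,f)(\omega)=\int_{C(\C)}\log|f|\;\iota^*\omega_\infty
+\sum_{p\in S}\iota^*\omega_p\cdot\Div_pf .
\end{equation}
By the projection formula, $\rho(C,f)$ does not depend on $\mmC$.
Moreover, neither $\rho(C,f)$ nor $\iota_*\Div f$ changes if $C$ is
replaced by the normalization of $\iota(C)$ and $f$ by its norm.

A \emph{finite cycle} is a finite real linear combination
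$\sum c_j(C_j,f_j)$ such that $\sum c_j\iota_*\Div f_j=0$. The finite
cycles span $CH^d(X,1)_\R$. Goncharov's form in one variable is
$-\log|f|$, so by \cite{BFT} the first term of \eqref{eq:reg} induces
Beilinson's regulator on $CH^d(X,1)$, up to a non-zero constant. The
remaining terms induce the boundary maps of the localization sequence.

Let $R\subset\Omega^\vee$ be the image of the finite cycles.

\begin{conj}\label{conj}
If $k$ is a number field, then $R=\Omega^\vee$.
\end{conj}

For $S=\emptyset$ this is Beilinson's prediction. For general $S$ it
also contains the expected surjectivity of the boundary maps.

\subsection{Constant functions}
If $a\in k_C^\times$, then $(C,a)$ is a finite cycle. Let
$\Omega_0\subset\Omega$ be the common kernel of the functionals
$\rho(C,a)$, for all $C$ and $a$. Then
\begin{equation}\label{eq:const}
\Omega_0^\perp\subset R .
\end{equation}
Apply weak approximation in $k_C$ at the archimedean places and at the
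places above $S$. It shows that $\omega$ lies in $\Omega_0$ if and only
if, for every $C$, the form $\iota^*\omega_\infty$ has integral zero on
each connected component of $C(\C)$ and $\iota^*\omega_p$ has degree
zero on each connected component of $\mmC_p$. In particular $\Omega_0=0$
when $d=1$.

\section{Summable cycles}

The \emph{mass} of an elementary chain $(C,f)$ is
$$
\|f\|=\int_{C(\C)}\big|\log|f|\big|\;\iota^*\kappa
+\sum_\Gamma|\ord_\Gamma f| ,
$$
where $\Gamma$ runs over the irreducible components of the closed fibres
of $\mmC$.

\begin{df}\label{df:sum}
Let $s\ge0$. An \emph{$s$-summable chain} is a series
$\xi=\sum_{j\ge0}c_j(C_j,f_j)$ of elementary chains, with $c_j\in\R$,
such that
\begin{enumerate}
\item the curves $C_j$ belong to a finite set;
\item the lengths $|\Div f_j|$ are bounded;
\item $\sum_j|c_j|\big(\|f_j\|+(1+h(\Div f_j))^s\big)<\infty$.
\end{enumerate}
The series $\sum_jc_j\iota_*\Div f_j$ then converges absolutely for the
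norm $|\cdot|$. If its sum is zero, $\xi$ is an \emph{$s$-summable
cycle}.
\end{df}

For such a cycle, the series of currents $\sum_jc_j\iota_*[\log|f_j|]$
converges in mass, and its sum is $dd^c$-closed. It therefore has a
class in Deligne--Beilinson cohomology. This class is the archimedean
component of
$$
\rho(\xi)=\sum_jc_j\,\rho(C_j,f_j)\in\Omega^\vee .
$$
We denote by $R_s$ the set of all $\rho(\xi)$, for $\xi$ an $s$-summable
cycle. It is a linear subspace of $\Omega^\vee$ that contains $R$.

\section{Potentials on a curve}\label{sec:pot}

\subsection{The potential}
Functions on the closed points of a curve are extended linearly to
divisors.

\begin{lemma}\label{lem:pot}
Let $\omega\in\Omega_0$ and let $C$ be a curve on $X$. There are a real
function $u_C$ on the closed points of $C$ and a constant $c$ such that
$$
|u_C(D)|\le c\,|D|,\qquad \rho(C,f)(\omega)=u_C(\Div f),
$$
for all divisors $D$ and all $f\in k(C)^\times$.
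\end{lemma}

\begin{proof}
The form $\iota^*\omega_\infty$ has integral zero on each component of
$C(\C)$. Hence it equals $dd^cu_\infty$ for a smooth real function
$u_\infty$, which we may take invariant under $F_\infty$. By Zariski's
lemma, for each $p\in S$ there is a real divisor $\Phi_p$ supported on
$\mmC_p$ such that
$\Phi_p\cdot\Gamma=-\iota^*\omega_p\cdot\Gamma$ for every irreducible
component $\Gamma$ of $\mmC_p$. For a closed point $x$ with closure
$\bar x$ in $\mmC$, put
\begin{equation}\label{eq:pot}
u_C(x)=\sum_{y\in x(\C)}u_\infty(y)+\sum_{p\in S}\Phi_p\cdot\bar x .
\end{equation}
The inequality holds because $u_\infty$ is bounded and $\Phi_p$ lies
between two multiples of $\mmC_p$.

The archimedean part of the identity is Green's formula. At $p$, the
divisor of $f$ on $\mmC$ has zero intersection with $\Phi_p$, and so
$$
\iota^*\omega_p\cdot\Div_pf=-\Phi_p\cdot\Div_pf
=\Phi_p\cdot\overline{\Div f}.\qedhere
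$$
\end{proof}

We shall evaluate $u_C$ on divisors of degree zero. For these, a prime
of $k_C$ at which $\mmC$ is smooth contributes nothing to
\eqref{eq:pot}, since $\Phi_p$ is a multiple of the fibre there.

\subsection{Divisors of degree zero as series}

\begin{lemma}\label{lem:series}
Let $C$ be a curve on $X$ with a $k_C$-rational point $Q$, and let $D$
be an integral divisor of degree zero on $C$. There are divisors
$D_j\sim2^jD$ and functions $f_j\in k(C)^\times$, for $j\ge0$, such that
\begin{enumerate}
\item $D_0=D$ and $\Div f_j=2D_j-D_{j+1}$;
\item $|D_j|$ and $\|f_j\|$ are bounded;
\item $h(D_j)=O(4^j)$.
\end{enumerate}
In particular, for the norm $|\cdot|$,
\begin{equation}\label{eq:series}
D=\sum_{j\ge0}2^{-j-1}\Div f_j .
\end{equation}
\end{lemma}

\begin{proof}
Regard $C$ as a curve of genus $g$ over $k_C$, and put $n=2g+1$. Since
$C$ has a rational point, $\Sym^nC\to\Pic^n(C)$ is a Zariski locally
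trivial projective bundle. Choose sections over the members of a finite
open cover. For $j\ge1$, let $E_j$ be the value of one of these sections
at the class of $2^jD+nQ$, and put $D_j=E_j-nQ$. The lengths $|D_j|$ are
bounded.

If $k$ is a number field, the class of $2^jD+nQ$ has height $O(4^j)$,
because the N\'eron--Tate height is quadratic. A morphism between
quasi-projective varieties increases heights at most linearly, so the
point $E_j$ of $\Sym^nC$ has height $O(4^j)$. As $C^n\to\Sym^nC$ is
finite, the same bound holds for the points in its support. This proves
(3).

Choose $f_j$ with divisor $2D_j-D_{j+1}$. On each component of $C(\C)$,
the function $\log|f_j|$ is a constant plus a signed sum of boundedly
many Green functions. The Green functions have uniformly bounded
$L^1$-norm. At a prime of $k_C$ above $p\in S$, the numbers
$\Div_pf_j\cdot\Gamma=-\overline{\Div f_j}\cdot\Gamma$ are bounded. By
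Zariski's lemma, $\Div_pf_j$ is therefore bounded there modulo multiples
of the fibre. By weak approximation, we can multiply $f_j$ by an element
of $k_C^\times$ so that all these constants and multiples are bounded.
This proves (2).

Finally, $D-\sum_{j<m}2^{-j-1}\Div f_j=2^{-m}D_m$, and the length of the
right-hand side tends to zero.
\end{proof}

\section{Curves through two points}

In this section $d\ge2$. We fix an integer $e\ge4$ such that
$H^1(X_p,\mmO(e))=0$ for all $p\in S$; every large $e$ will do. By a
\emph{tuple} we mean a $(d-1)$-tuple $b$ of sections of $\mmO(e)$, and
$C_b$ denotes its scheme of zeros.

\begin{lemma}\label{lem:bertini}
Let $Y\subset\P^N$ be a connected smooth projective variety of dimension
$d$ over an algebraically closed field. Let $Z\subset Y$ be a subscheme
of length at most three whose tangent spaces have dimension at most one.
For a general tuple $b$ vanishing on $Z$, the scheme $C_b$ is a smooth
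connected curve.
\end{lemma}

\begin{proof}
The sheaf $\mathcal I_Z(3)$ is globally generated. Hence the sections of
$\mathcal I_Z(e)$ embed $Y\setminus Z$, and Bertini's theorem applies
away from $Z$. At a point of $Z$, the differentials of these sections
fill the annihilator of the tangent space of $Z$. This annihilator has
dimension at least $d-1$, so the differentials of a general tuple are
independent. Connectedness follows from the ampleness of $\mmO(e)$.
\end{proof}

\subsection{The archimedean potential}
Let $Y\subset\P^N$ be a connected smooth complex projective variety of
dimension $d$. Let $\eta$ be a closed real $(1,1)$-form on $Y$ with
$\int_Y\eta\wedge\kappa^{d-1}=0$. On each smooth curve $C_b$ we have
$\eta=dd^cu_b$, where $u_b$ is unique up to a constant.

\begin{lemma}\label{lem:arch}
Suppose that $\eta$ is not exact, and fix $Q\in Y$. There is a non-empty
analytically open set of points $P\neq Q$ such that $u_b(P)-u_b(Q)$ is a
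non-constant function of the smooth curve $C_b$ through $P$ and $Q$.
\end{lemma}

\begin{proof}
Let $I$ be the set of pairs $(b,P)$ such that $P\ne Q$ and $C_b$ is a
smooth curve through $P$ and $Q$. It is a Zariski open subset of a vector
bundle over $Y\setminus\{Q\}$, and it meets every fibre by Lemma
\ref{lem:bertini}. So $I\to Y\setminus\{Q\}$ is a surjective submersion
with connected fibres. The function
$$
\Psi(b,P)=u_b(P)-u_b(Q)
$$
is smooth on $I$, because the Green operator varies smoothly in a smooth
family of compact Riemann surfaces.

Assume that the derivative of $\Psi$ along the fibres vanishes
identically. Then $\Psi(b,P)=\varphi(P)$ for a smooth function $\varphi$
on $Y\setminus\{Q\}$. On every smooth $C_b$ through $Q$, the function
$\varphi$ differs from $u_b$ by a constant. So $dd^c\varphi-\eta$
restricts to zero on $C_b\setminus\{Q\}$. By Lemma \ref{lem:bertini},
every complex tangent line at every point $P\neq Q$ is tangent to one of
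these curves. A real $(1,1)$-form that vanishes on all complex lines is
zero. Hence $\eta=dd^c\varphi$ on $Y\setminus\{Q\}$.

Since $d\ge2$, the map $H^2(Y,\R)\to H^2(Y\setminus\{Q\},\R)$ is
injective. It follows that $\eta$ is exact, a contradiction. Thus the
derivative along the fibres is non-zero on a non-empty open subset of
$I$, and its image in $Y$ is the required set.
\end{proof}

\subsection{Two curves with different potentials}

\begin{prop}\label{prop:key}
Let $\omega\in\Omega_0$ be non-zero. There are a finite extension $k'$
of $k$, two points $P,Q\in X(k')$, and two smooth geometrically
connected curves $C,C'\subset X_{k'}$ through $P$ and $Q$, such that
$$
u_C(P-Q)\neq u_{C'}(P-Q).
$$
Here $C$ and $C'$ are regarded as curves on $X$, with field of constants
$k'$.
\end{prop}

\begin{proof}
For $k=\C$ this is Lemma \ref{lem:arch}. Assume that $k$ is a number
field.

We begin with a remark on reductions. Let $X'$ be a geometrically
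connected component of $X_{k'}$, with its smooth model $\mmX'$ over the
integral closure of $A$ in $k'$. Let $P\neq Q$ be points of $X'(k')$, and
let $W$ be the $k'$-vector space of tuples on $X'$ vanishing at $P$ and
$Q$. The closure $\mmZ$ of $\{P,Q\}$ in $\mmX'$ is finite and flat of
degree two. The restriction
$$
H^0(\mmX',\mmO(e))\longrightarrow H^0(\mmZ,\mmO(e))
$$
is a surjection of projective modules that commutes with reduction.
Therefore, at a prime $\mathfrak q$ of $k'$ above $S$, every tuple on the
closed fibre that vanishes on $\mmZ_{\mathfrak q}$ lifts to $W$.

Call $b\in W\otimes k'_{\mathfrak q}$ \emph{good at $\mathfrak q$} if it
is integral and its reduction defines a smooth curve. This is an open
condition. By Lemma \ref{lem:bertini}, it is non-empty for all
$\mathfrak q$ above $S$, once $k'$ has been enlarged so that its residue
fields are big enough. As model of a smooth curve $C_b$ we take a
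resolution of its closure in $\mmX'$ that is an isomorphism over the
regular locus. A prime at which $b$ is good then contributes nothing to
$u_{C_b}(P-Q)$.

\medskip
\textbf{The case $\omega_\infty\neq0$.}
Choose a component $Y$ of $X(\C)$ on which $\omega_\infty\neq0$. Being
harmonic, $\omega_\infty$ is not exact on $Y$. Algebraic points are
dense in $Y$, so the points $Q$ and $P$ of Lemma \ref{lem:arch} can be
taken algebraic. Let $k'\subset\C$ be a totally imaginary number field
over which $Y$, $P$ and $Q$ are defined, and which is big enough in the
sense above. Let $X'$ be the component of $X_{k'}$ that gives $Y$.

If $b\in W$ defines a smooth curve and is good at all primes above $S$,
then
$$
u_{C_b}(P-Q)=2\sum_{v}\Psi_v(b_v).
$$
Here $v$ runs over the archimedean places of $k'$, and $b_v$ is the
image of $b$ in $W\otimes k'_v$. The function $\Psi_v$ is the difference
of potential between $P$ and $Q$ at $v$. It is continuous on the open
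set of tuples that define smooth curves. At the place given by
$k'\subset\C$ it is not constant. By weak approximation, there are
$b,b'\in W$, both good at all primes above $S$, for which the two sums
are different. Take $C=C_b$ and $C'=C_{b'}$.

\medskip
\textbf{The case $\omega_\infty=0$.}
Now $\omega_p\neq0$ for some $p\in S$. So there is an integral curve
$\Gamma$, in a component $Y$ of the geometric fibre at $p$, with
$\omega_p\cdot\Gamma\ne0$. Increase $e$ so that $\mathcal I_\Gamma(e-1)$
is globally generated, and let $\bar b$ be a general tuple on $Y$
vanishing on $\Gamma$. By Bertini's theorems on $Y\setminus\Gamma$, the
scheme $C_{\bar b}$ has exactly one further irreducible component
$\Gamma'$. It is smooth at the generic points of $\Gamma$ and $\Gamma'$.

Choose smooth points of $C_{\bar b}$, one on $\Gamma$ and one on
$\Gamma'$. Since $\mmX$ is smooth, they lift to algebraic points $P$ and
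$Q$. Take $k'$ big enough, with a prime $\mathfrak p$ above $p$, so that
all these data are defined over $k'$ or over the residue field of
$\mathfrak p$. By weak approximation, choose $b\in W$ that defines a
smooth curve, reduces to $\bar b$ at $\mathfrak p$, and is good at the
other primes above $S$. Choose $b'\in W$ good at all primes above $S$.
Put $C=C_b$ and $C'=C_{b'}$. Then $u_{C'}(P-Q)=0$.

Only $\mathfrak p$ contributes to $u_C(P-Q)$. The fibre of $\mmC$ at
$\mathfrak p$ consists of $\Gamma$, $\Gamma'$ and curves contracted in
$\mmX'$. Let $\Phi$ be the part of $\Phi_p$ supported on this fibre, and
let $\phi$ and $\phi'$ be its coefficients along $\Gamma$ and $\Gamma'$.
Since $\omega\in\Omega_0$, we have
$$
\Phi\cdot\Gamma=-m,\qquad \Phi\cdot\Gamma'=m,
$$
for some $m\ne0$, and $\Phi$ is orthogonal to the contracted curves.
Hence $\Phi^2=-m(\phi-\phi')$. As $\Phi$ is not a multiple of the fibre,
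Zariski's lemma gives $\Phi^2<0$, and so $\phi\neq\phi'$. The sections
$P$ and $Q$ meet the fibre at smooth points of $\Gamma$ and $\Gamma'$.
Thus $u_C(P-Q)$ is a positive multiple of $\phi-\phi'$, and it is not
zero.
\end{proof}

\section{The image of the regulator}

\subsection{Exponents below one half}

\begin{thm}\label{thm:main}
For $0\le s<1/2$, we have $R_s=\Omega^\vee$.
\end{thm}

\begin{proof}
Suppose that a non-zero $\omega\in\Omega$ is killed by $R_s$. By
\eqref{eq:const} we have $\omega\in\Omega_0$, and so $d\ge2$. Take $C$,
$C'$, $P$ and $Q$ as in Proposition \ref{prop:key}. Apply Lemma
\ref{lem:series} to the divisor $P-Q$ on $C$ and on $C'$, and call the
resulting functions $f_j$ and $f'_j$. Put
$$
\xi=\sum_{j\ge0}2^{-j-1}\big((C,f_j)-(C',f'_j)\big).
$$
The lengths and masses of the terms are bounded, and their heights are
$O(4^j)$. Since $\sum_j2^{-j}4^{sj}<\infty$, the chain $\xi$ is
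$s$-summable. By \eqref{eq:series}, its divisor is the difference of the
images in $X$ of the two copies of $P-Q$, which is zero. So $\xi$ is an
$s$-summable cycle.

By Lemma \ref{lem:pot}, the potentials are continuous for the norm
$|\cdot|$, and
\begin{align*}
\rho(\xi)(\omega)
&=\sum_{j\ge0}2^{-j-1}\big(u_C(\Div f_j)-u_{C'}(\Div f'_j)\big)\\
&=u_C(P-Q)-u_{C'}(P-Q)\neq0 .
\end{align*}
This contradicts the choice of $\omega$. As $\Omega$ is
finite-dimensional, the theorem follows.
\end{proof}

\begin{obs}
The regulators of finitely many cycles $\xi$ and of finitely many
constant functions span $\Omega^\vee$. Hence one finite set of curves
and one bound on the degrees serve for all classes. The same proof
allows the weight $(1+h)^{1/2}\log(2+h)^{-2}$ in place of $(1+h)^s$.
\end{obs}

\subsection{The exponent one half}

\begin{thm}\label{thm:end}
Let $k$ be a number field. For $s\ge1/2$, we have $R_s=R$. In
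particular, Conjecture \ref{conj} is equivalent to the assertion of
Theorem \ref{thm:main} for $s=1/2$.
\end{thm}

\begin{proof}
Let $\xi=\sum_jc_j(C_j,f_j)$ be an $s$-summable cycle. Taking norms does
not increase the length or the height of a divisor. So we may assume
that each $C_j$ is one of the normalizations $B_1,\dots,B_r$ of distinct
integral curves in $X$. Put
$$
E_i=\sum_{j:\,C_j=B_i}c_j\Div f_j .
$$
This is an absolutely convergent sum of closed points of $B_i$. The map
$\coprod_iB_i\to X$ is an embedding outside a finite set, and
$\sum_i\iota_*E_i=0$. Therefore each $E_i$ has finite support.

We claim that the class of $E_i$ in $\Pic(B_i)\otimes\R$ is zero. By the
Mordell--Weil theorem this space is finite-dimensional; fix a norm
$\nu$ on it. Let $x$ be a closed point of $B_i$ of bounded degree. Up to
a bounded multiple of a fixed ample class, $[x]$ is a sum of boundedly
many algebraic points of the Jacobian. Each of them has N\'eron--Tate
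height $O(1+h(x))$. Hence
$$
\nu([x])=O\big((1+h(x))^{1/2}\big).
$$
By conditions (2) and (3) of Definition \ref{df:sum}, the double series
$$
\sum_{j:\,C_j=B_i}\ \sum_x c_j\ord_x(f_j)\,[x]
$$
converges absolutely. Summing first over $x$ gives zero, and summing
first over $j$ gives the class of $E_i$. This proves the claim.

It follows that $E_i=\Div g_i$ with $g_i\in k(B_i)^\times\otimes\R$, and
that $\xi'=\sum_i(B_i,g_i)$ is a finite cycle. For $\omega\in\Omega_0$,
Lemma \ref{lem:pot} gives
$$
\rho(\xi)(\omega)=\sum_iu_{B_i}(E_i)=\rho(\xi')(\omega).
$$
So $\rho(\xi)-\rho(\xi')\in\Omega_0^\perp$, and $\rho(\xi)\in R$ by
\eqref{eq:const}.
\end{proof}

\section{Zero-cycles and arithmetic Chow groups}

Let $k$ be a number field, and fix a norm on $\Omega^\vee/R$. When
$S=\emptyset$, this space is the quotient of the subgroup
$a\big(H^{2d-1}_{\mmD}(X,\R(d))\big)$ of $\widehat{CH}^d(X)$ by $a(R)$.
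It vanishes exactly when that subgroup is the image of a compact subset
of $H^{2d-1}_{\mmD}(X,\R(d))$.

Let $Z$ be a zero-cycle on $X$ that is rationally equivalent to zero.
Write it as a finite sum $Z=\sum_j\iota_*\Div f_j$. The class
$$
r(Z)=\sum_j\rho(C_j,f_j)\in\Omega^\vee/R
$$
depends only on $Z$. It measures the smallest regulator of a rational
equivalence, with real coefficients, between $Z$ and zero.

\begin{cor}\label{cor:gap}
The following statements are equivalent.
\begin{enumerate}
\item Conjecture \ref{conj} holds for $X$ and $S$.
\item For every $\delta$, we have $\|r(Z)\|=o\big(h(Z)^{1/2}\big)$ as
$h(Z)\to\infty$, where $Z$ runs over the rationally trivial zero-cycles
with $|Z|\le\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, then $r=0$. If it fails, choose a non-zero $\omega$ killed
by $R$. Then $\omega\in\Omega_0$. Take $C$, $C'$, $P$ and $Q$ as in
Proposition \ref{prop:key}, and put
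$$
\lambda=u_C(P-Q)-u_{C'}(P-Q)\neq0 .
$$
Let $D_j$ and $D'_j$ be the divisors given by Lemma \ref{lem:series} for
$P-Q$ on $C$ and on $C'$. Put $Z_j=\iota_*D_j-\iota_*D'_j$. These
zero-cycles have bounded length and height $O(4^j)$.

The divisors $D_j-2^j(P-Q)$ and $D'_j-2^j(P-Q)$ are principal, and the
difference of their images is $Z_j$. So $Z_j$ is rationally trivial, and
Lemma \ref{lem:pot} gives
$$
r(Z_j)(\omega)=-2^j\lambda+O(1).
$$
In particular the $Z_j$ are distinct for large $j$, so
$h(Z_j)\to\infty$ by Northcott's theorem. Moreover
$\|r(Z_j)\|\ge c\,h(Z_j)^{1/2}$ for some $c>0$ and all large $j$. Hence
(2) fails.
\end{proof}

\end{document}
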